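\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{slashed}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\aem}{\alpha_\mathrm{em}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\TL}{\widetilde T_L}
\allowdisplaybreaks

\begin{document}

\title{A deep-inelastic correction to the Bernab\'eu-Tarrach sum rule
and its effect on the Lamb shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernab\'eu-Tarrach sum rule for the electric polarizability fails in QED
because the longitudinal Compton amplitude tends to a constant at high energy.
We compute this constant at one loop for all photon virtualities, masses and
charges. When the charge in the loop is carried by the fermion, the constant is
fixed by the longitudinal cross section in the deep-inelastic limit. This gives a
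corrected sum rule with no free parameter, which holds in leading-order QED and
in the neutral-pion channel of chiral perturbation theory. It also holds for a
class of Regge-behaved amplitudes and for photon-gluon fusion, where the original
integral diverges and its Regge-subtracted version generally gives the wrong
value. We show that a unitary ultraviolet completion which leaves low-energy
physics unchanged cannot restore the original sum rule. Finally, we correct the
sum rule for the subtraction function in the Lamb shift. The results are of
second order in the coupling of the charged particle; we do not obtain a
nonperturbative sum rule for the proton.
\end{abstract}

\maketitle

\section{Introduction}

The sum rule of Bernab\'eu and Tarrach (BT) \cite{BT}, anticipated by Sucher
\cite{Sucher}, states that a spin-1/2 particle of mass $M$ and anomalous magnetic
moment $\varkappa$ has an electric polarizability given by
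\begin{equation}
\label{BT}
\alpha_{E1}-\frac{\aem\varkappa^2}{4M^3}
=\frac{1}{2\pi^2}\int_{\nu_0}^\infty\dd\nu
\left[\frac{\sigma_L(\nu,Q^2)}{Q^2}\right]_{Q^2\to0}.
\end{equation}
Here $\sigma_L$ is the absorption cross section of longitudinal photons with
energy $\nu$ and virtuality $Q^2$, and $\nu_0$ is the inelastic threshold.
Together with the Baldin sum rule \cite{Baldin}, Eq.~\eqref{BT} would determine
both dipole polarizabilities from inclusive data. Its extension to finite $Q^2$
would determine the subtraction function needed for the Lamb shift of muonic
hydrogen.

There are two obstacles. The longitudinal Compton amplitude can contain an
energy-independent term $C(Q^2)$ at high energy, a $J=0$ fixed pole, and Llanta and
Tarrach \cite{LT} found that it does so in QED (see also Ref.~\cite{Thesis}).
Moreover, Regge behavior makes the integral diverge \cite{Lvov}.

The existing longitudinal sum rules set $C=0$. Biloshytskyi \emph{et al.}\
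\cite{Bilo} argued that Eq.~\eqref{BT} holds whenever it converges, and verified it
for the $\pi^+n$ channel of chiral perturbation theory ($\chi$PT). In the $\pi^0p$
channel they found a nonzero $C$, which they gave to order $Q^2$ and proposed to
cancel by an ultraviolet completion. Gasser \emph{et al.}\ \cite{GHLR,GLR} subtract
the Regge terms and postulate $C=0$ (``Reggeon dominance''). Recent determinations
avoid the issue by using other input, namely $t$-channel amplitudes \cite{Cao} or
lattice QCD \cite{Fu}. The closest earlier result on $C$ itself is the
Schwinger-term sum rule of Broadhurst, Gunion and Jaffe \cite{BGJ} (reviewed in
Ref.~\cite{Bass}). It ties $C(Q^2\to\infty)$ to deep-inelastic scattering, but by
itself says nothing about $Q^2\to0$.

Our main result is that Eq.~\eqref{BT} should be replaced by
\begin{equation}
\label{main}
\alpha_{E1}-\frac{\aem\varkappa^2}{4M^3}
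=\frac{1}{2\pi^2}\left\{\int_{\nu_0}^\infty\dd\nu
\left[\frac{\sigma_L(\nu,Q^2)}{Q^2}\right]_{Q^2\to0}
-\frac{1}{6m^2}\lim_{Q^2\to\infty}\int_{\nu_0}^\infty\dd\nu\,\sigma_L(\nu,Q^2)\right\},
\end{equation}
where $m$ is the mass of the charged fermion in the loop. If the integrals diverge
as powers, their finite parts are meant. We prove Eq.~\eqref{main}, and its
extension to all $Q^2$, in three settings:
\begin{enumerate}
\item[(i)] at one loop with a neutral boson, which includes QED and the $\pi^0p$
channel (Secs.~\ref{sec:C}--\ref{sec:chpt});
\item[(ii)] with the boson replaced by a continuum that produces Regge intercepts
between 0 and 1 (Sec.~\ref{sec:regge});
\item[(iii)] for leading-order photon-gluon fusion in QCD, with the Pomeron allowed
(Sec.~\ref{sec:pgf}).
\end{enumerate}
For loops with a charged boson we also give $C(Q^2)$ explicitly, and show that
cross sections alone cannot determine it. The $\varkappa^2$ term belongs to the exact
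low-energy theorem and is of higher order in all these cases.

\section{Deriving the constant at infinity}
\label{sec:C}

We use the conventions of Refs.~\cite{Bilo,HMP}. For target momentum $p$ and photon
momentum $q$, with $p\cdot q=M\nu$, the spin-averaged forward Compton tensor is
\begin{equation}
\label{tensor}
T^{\mu\nu}=\Big(-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\Big)T_1
+\frac{\hat p^\mu\hat p^\nu}{M^2}T_2,\qquad
\hat p=p-\frac{p\cdot q}{q^2}\,q .
\end{equation}
The longitudinal amplitude $T_L=(1+\nu^2/Q^2)T_2-T_1$ satisfies
$\mathrm{Im}\,T_L=\nu\sigma_L$. We remove the elastic pole, which is given by the
electric form factor $G_E$, and recall the low-energy theorem:
\begin{equation}
\label{LET}
\TL=T_L-\frac{16\pi\aem MQ^2G_E^2}{Q^4-4M^2\nu^2},\qquad
\TL(0,Q^2)=4\pi Q^2\Big(\alpha_{E1}-\frac{\aem\varkappa^2}{4M^3}\Big)+O(Q^4).
\end{equation}
At $\nu=i\Lambda$, the standard once-subtracted dispersion relation reads
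\begin{equation}
\label{DR}
\TL(0,Q^2)=\TL(i\Lambda,Q^2)+\frac2\pi\int_{\nu_0}^\infty\dd\nu\,
\frac{\Lambda^2}{\Lambda^2+\nu^2}\,\sigma_L(\nu,Q^2).
\end{equation}
Suppose that $\TL(i\Lambda,Q^2)=\sum_j b_j(Q^2)\Lambda^{a_j}+C(Q^2)+o(1)$ for
$\Lambda\to\infty$, with finitely many $0<a_j<2$. The last term of Eq.~\eqref{DR} then
has an expansion of the same form. Calling its constant term $S(Q^2)$, we have
\begin{equation}
\label{SC}
\TL(0,Q^2)=S(Q^2)+C(Q^2),\qquad
S(Q^2)\equiv\frac2\pi\,\mathrm{f.p.}\!\int_{\nu_0}^\infty\dd\nu\,\sigma_L(\nu,Q^2).
\end{equation}
This defines the finite part (f.p.). If there are no power terms, $\sigma_L\ge0$ and
monotone convergence show that the ordinary integral exists and equals the finite
part. A term $\nu^{a-1}$ integrated from zero contributes a pure power $\Lambda^a$.
The finite part therefore also equals the Regge-subtracted integral whenever the
latter converges.

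We now compute $C$ at one loop. The target $\psi$ fluctuates into a Dirac fermion of
mass $m>0$ and a boson of mass $\mu>0$, with $M<m+\mu$. Their charges in units of $e$
satisfy $e_\psi=e_f+e_b$, and the photon couples minimally. The vertex $g\Gamma$ is
scalar, pseudoscalar or vector. In the vector case the boson is neutral and the
fermion is $\psi$ itself; for $g=e$ this is QED with a photon mass as infrared
regulator. For a spin-0 boson $\varphi$ we also allow a contact term
$h\,\bar\psi\psi\,\varphi^\dagger\varphi$ in the Lagrangian, with $h=O(g^2)$.%
\footnote{We omit the $t$-channel exchange of a boson attached to a closed fermion
triangle. This graph vanishes for vector coupling by Furry's theorem, and for
pseudoscalar coupling in the forward direction. For a neutral scalar it is a
separately gauge-invariant, $\nu$-independent term, which has to be added to the
sum rules below.}

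Write $\mathcal K[X]=\Gamma X\Gamma$ for $\Gamma=1,\,i\gamma_5$, and
$\mathcal K[X]=-\gamma^\rho X\gamma_\rho$ for the vector. Then
$\mathcal K[\sla k+m]=c_1\sla k+c_0m$, where
\begin{equation}
(c_1,c_0)=(1,1),\quad(1,-1),\quad(2,-4)
\end{equation}
for the scalar, pseudoscalar and vector. The result to be shown is
\begin{equation}
\label{C}
C(Q^2)=-\frac{\aem c_1g^2e_f^2}{2\pi M}\,\Phi(Q^2)
+\frac{\aem(2Mh-g^2)e_b^2}{8\pi M}\,\Phi_b(Q^2),
\end{equation}
where, with $\bar y=1-y$,
\begin{equation}
\label{Phi}
\Phi(Q^2)=\int_0^1\dd y\,\frac{y\bar y\,Q^2}{m^2+y\bar y\,Q^2},\qquad
\Phi_b(Q^2)=\int_0^1\dd y\,\frac{(1-2y)^2Q^2}{\mu^2+y\bar y\,Q^2}.
\end{equation}

As is customary for deep-inelastic moments, we contract Eq.~\eqref{tensor} with a
complex null vector $n$. The choice
\begin{equation}
\label{A}
n^2=n\cdot p=0,\quad n\cdot q=1\qquad\text{gives}\qquad
n_\mu n_\nu T^{\mu\nu}=\frac{T_L-T_2}{Q^2}\equiv A .
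\end{equation}
The Appendix shows that $T_2$ vanishes in the limits we need, so it is enough to
find $A$. Seagull graphs drop out because $n^2=0$.

Let $k$ be the momentum of the loop fermion, and define
\begin{equation}
d_f=m^2-k^2,\qquad d_b=\mu^2-(p-k)^2,\qquad
\langle X\rangle=\tfrac12\,\mathrm{tr}[(\sla p+M)X].
\end{equation}
The basic trace can be written in terms of the denominators:
\begin{equation}
\label{N}
N\equiv\langle\mathcal K[\sla k+m]\rangle=c_1(d_b-d_f)+\lambda,\qquad
\lambda=c_1(M^2+m^2-\mu^2)+2c_0Mm .
\end{equation}
A prime on $d_f$, $d_b$ or $N$ will mean $k\to k'=k+q$. For any null $n$,
\begin{subequations}
\label{ids}
\begin{align}
&\sla n(\sla k'+m)\sla n=2\,n\cdot k'\,\sla n,\qquad
(\sla k+m)\sla n(\sla k+m)=2\,n\cdot k\,(\sla k+m)+d_f\sla n,\\
&\langle\mathcal K[(\sla k'+m)\sla n(\sla k+m)]\rangle
=n\cdot k\,N'+n\cdot k'\,N+n\cdot p\,(d_f+d_f'-Q^2),
\end{align}
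\end{subequations}
where the second line holds for spin-0 bosons. The irreducible graphs have both
photons on the fermion ($f\!f$), both on the boson ($bb$), or one on each ($fb$).
Their integrands are, respectively,
\begin{equation}
\label{integrands}
\frac{4\,n\cdot k\;n\cdot k'\,N}{d_f^2\,d_f'\,d_b},\qquad
\frac{[n\cdot(k+k')]^2\,(N+2Mh\,d_f/g^2)}{d_b^2\,d_b'\,d_f},\qquad
-\frac{n\cdot(k+k')\,(n\cdot k\,N'+n\cdot k'\,N)}{d_f\,d_f'\,d_b\,d_b'} .
\end{equation}
Each is multiplied by its charge factors and by $e^2g^2/2M$, and integrated with
$\dd^dk/[i(2\pi)^d]$.

We insert Eq.~\eqref{N}, cancel denominators and introduce Feynman parameters.
Since $n^2=0$, the shifted loop momentum drops out of the numerators. Thus
$n\cdot k\to-y$ and $n\cdot k'\to\bar y$, where $y$ is the total weight of the primed
denominators, and all integrals are finite. With $\bar w=1-w$, the combined
denominator of a triangle is
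\begin{equation}
\label{Delta}
\Delta=\Delta_0+y\bar y\,Q^2-2M\nu\,wy,\qquad
\Delta_0=\bar w\,m^2+w\mu^2-w\bar w\,M^2,
\end{equation}
or $\Delta_b=\Delta|_{m\leftrightarrow\mu}$, up to the sign of $\nu$. We write
$\int_\triangle$ for the integral over $y,w\ge0$ with $u=1-y-w\ge0$. For the box,
$\int_\square$ runs over the simplex of weights $x_f,x_f',x_b,x_b'$, with $w=x_b+x_b'$.
Its denominator $\Delta_\square$ is $\Delta$ with $wy$ replaced by $x_bx_f'-x_fx_b'$.
Adding the crossed graphs, we find
\begin{subequations}
\label{Aall}
\begin{align}
A&=\frac{\aem g^2}{8\pi M}\left[e_f^2A_{f\!f}+e_b^2A_{bb}+e_fe_bA_{fb}
+e_\psi A_\mathrm{red}\right]+(\nu\to-\nu),\\
A_{f\!f}&=-\frac{2c_1\Phi}{Q^2}
+4\int_\triangle y\bar y\Big(\frac{c_1}{\Delta}-\frac{\lambda u}{\Delta^2}\Big),
\label{Aff}\\
A_{bb}&=\Big(\frac{Mh}{g^2}-\frac12\Big)\frac{\Phi_b}{Q^2}
+\int_\triangle(1-2y)^2\Big(\frac1{\Delta_b}+\frac{\lambda u}{\Delta_b^2}\Big),
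\label{Abb}\\
A_{fb}&=2\int_\triangle y(1-2y)\Big(\frac1\Delta-\frac1{\Delta_b}\Big)
-\lambda\int_\square\frac{(1-2y)^2}{\Delta_\square^2},\\
A_\mathrm{red}&=\frac{2}{Q^2-2M\nu}\int_\triangle
\Big(\frac{e_fP_f}{\Delta}+\frac{e_bP_b}{\Delta_b}\Big).
\end{align}
\end{subequations}
In two of the four triangles of $A_{fb}$ we have relabeled $y\to\bar y$.

The last line comes from the reducible graphs. If $X$ is at most linear in
$\gamma$ matrices, then $\langle\sla nX\sla n\rangle\propto n\cdot p=0$. This removes
the tree graph, the self-energy graph, the counterterms and the divergent parts of
the vertex graphs. In the finite parts we use
$(\sla p+M)\sla n(\sla p+\sla q+M)=(\sla p+M)\sla n\sla q$. The shift gives $k=wp-yq$
for a photon on the fermion and $k=\bar wp+yq$ for a photon on the boson, so that
\begin{subequations}
\begin{align}
P_f&=\langle\sla n\sla q\,\mathcal K[(\sla k'+m)\sla n(\sla k+m)]\rangle
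=\begin{cases}-4My\,(wM+c_0m)&\text{(spin 0)},\\
8M^2(w\bar y-1+2y)&\text{(vector)},\end{cases}\\
P_b&=(1-2y)\langle\sla n\sla q\,\mathcal K[\sla k+m]\rangle
=2M(1-2y)(\bar wM+c_0m).
\end{align}
\end{subequations}
The mirror graphs supply the factor 2 in $A_\mathrm{red}$.

Now set $\nu=i\Lambda$. The condition $M<m+\mu$ gives $\Delta_0\ge\Delta_{\min}>0$,
so the real parts of $\Delta$, $\Delta_b$ and $\Delta_\square$ are at least
$\Delta_{\min}$. Every $\nu$-dependent integrand in Eq.~\eqref{Aall} is therefore
bounded, and tends to zero almost everywhere as $\Lambda\to\infty$. By dominated
convergence only the first terms of Eqs.~\eqref{Aff} and \eqref{Abb} survive. This
proves Eq.~\eqref{C}, and with it the convergence of $S(Q^2)$.

The limit is uniform for complex $|Q^2|\le\Delta_{\min}$. By Cauchy's formula it
commutes with the expansion in $Q^2$, so the same conclusions hold for $\TL/Q^2$ at
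$Q^2=0$.

Equation~\eqref{C} has a simple interpretation. It can be written as
\begin{equation}
\label{VP}
C(Q^2)=\frac{Q^2}{2M}\left(\mathcal M_f\frac{\partial\Pi_f}{\partial m^2}
+\mathcal M_b\frac{\partial\Pi_b}{\partial\mu^2}\right),\qquad
\mathcal M_f=-\frac{c_1g^2}{2},\quad\mathcal M_b=2Mh-g^2 .
\end{equation}
Here $\Pi_f=(2\aem e_f^2/\pi)\int\dd y\,y\bar y\ln(m^2+y\bar yQ^2)$ and
$\Pi_b=(\aem e_b^2/4\pi)\int\dd y\,(1-2y)^2\ln(\mu^2+y\bar yQ^2)$ are the one-loop
vacuum polarizations. The numbers $\mathcal M_{f,b}$ are the high-energy limits of the
tree amplitudes for forward scattering of the loop particles off the target,
averaged over spins and over particle and antiparticle. A medium of targets shifts
the squared mass of a fast particle in proportion to $-\mathcal M$, much as a heat
bath does \cite{Weldon}. The constant $C$ is the resulting change of the vacuum
polarization. It is thus governed by the masses of the charged particles, and no
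ultraviolet scale enters.

\section{Closing the sum rule and the QED test}
\label{sec:QED}

Let the boson be neutral. Then $C(Q^2)$ is a constant times $\Phi(Q^2)$, a function
which depends neither on the target mass nor on the mass, spin or parity of the
boson. To find the constant, take $\nu=0$ and $Q^2\to\infty$. The ratio
$y\bar yQ^2/\Delta$ is at most one and tends to one, and the triangle has area $1/2$.
Hence
\begin{equation}
Q^2A_{f\!f}\to-2c_1+4c_1\cdot\tfrac12=0,\qquad Q^2A_\mathrm{red}\to0 .
\end{equation}
The amplitude $T_2$ and the elastic pole vanish as well (see the Appendix), so
$\TL(0,Q^2)\to0$. As $\Phi(\infty)=1$, Eq.~\eqref{SC} shows that $S(Q^2)$ has a limit,
\begin{equation}
\label{Sinf}
S_\infty=-C(\infty)=\frac{\aem c_1g^2e_f^2}{2\pi M}.
\end{equation}
The first equality is the sum rule of Ref.~\cite{BGJ} with a vanishing Schwinger
term. The known shape of $C$ now carries it to every virtuality:
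\begin{equation}
\label{mainQ}
C(Q^2)=-\Phi(Q^2)\,S_\infty,\qquad
\TL(0,Q^2)=S(Q^2)-\Phi(Q^2)\,S_\infty .
\end{equation}
Since $\Phi=Q^2/6m^2+O(Q^4)$, Eqs.~\eqref{LET} and \eqref{mainQ} give
Eq.~\eqref{main}.

The BT integral therefore exceeds the left-hand side of Eq.~\eqref{BT} by
\begin{equation}
\label{delta}
\delta=\frac{S_\infty}{24\pi m^2}>0,\qquad
\delta_\mathrm{QED}=\frac{\aem^2}{6\pi M^3}.
\end{equation}
This accounts for the failure found in Ref.~\cite{LT}, for any value of the photon
mass.

The QED result can be checked from the cross-section side. In terms of the
longitudinal structure function and $x=Q^2/2M\nu$,
\begin{equation}
\label{FL}
S(Q^2)=\frac{4\pi\aem}{M}\int\frac{\dd x}{x^2}\,F_L(x,Q^2).
\end{equation}
The known scaling limit $F_L=(\aem/\pi)x^2$ (Ref.~\cite{AM} with
$C_F\alpha_s\to\aem$) gives $S_\infty=4\aem^2/M$, in agreement with Eq.~\eqref{Sinf}.
As a second check, the coefficient of $1/(Q^2-2M\nu)$ in $A$ must equal
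$-4\pi\aem F_2/M$ at the pole, with $F_2$ the Pauli form factor. For $\mu\to0$ one finds
$\int_\triangle P_f/\Delta_0=-2$, which is Schwinger's $F_2(0)=\aem/2\pi$.

The sign of $\delta$ decides whether an ultraviolet completion can rescue
Eq.~\eqref{BT}, as proposed in Ref.~\cite{Bilo}. Take $0<\epsilon<\delta/3$, and choose
$\Lambda$ so that energies above it contribute less than $\epsilon$ to the one-loop
right-hand side. Consider any unitary theory that reproduces, each to within
$\epsilon$, the one-loop left-hand side and the one-loop integral up to $\Lambda$. Its
cross section above $\Lambda$ is nonnegative. Its BT integral therefore either
diverges or is too large by at least $\delta-3\epsilon$. Equation~\eqref{BT} can be
restored only by changing low-energy physics by an amount of order $\delta$, however
high the scale of the completion.

The restriction to neutral bosons is necessary. For $e_b\ne0$, the coupling $h$
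changes $\alpha_{E1}$ through Eq.~\eqref{C} but enters no photoabsorption cross section
at this order. No sum rule built from these cross sections and the masses can then
hold for all $h$, and one has to use Eqs.~\eqref{SC} and \eqref{C}.

\section{Validation in baryon $\chi$PT}
\label{sec:chpt}

After a redefinition of the nucleon field \cite{LP}, the leading-order chiral
Lagrangian contains a pseudoscalar coupling $g_{\pi N}=g_AM/f_\pi$ and the contact
term $(g_{\pi N}^2/2M)\bar N\boldsymbol\pi^2N$. It also contains an isovector two-pion
term, which only modifies the Dirac form factor in the Born graphs and drops out of
$\TL$. Thus $m=M$, with $g^2=g_{\pi N}^2$ for the neutral pion and
$g^2=2g_{\pi N}^2=2Mh$ for charged pions. Equation~\eqref{C} gives
\begin{equation}
\label{Cchpt}
C^{\pi^+n}=0,\qquad
C^{\pi^0p}=\tfrac12\,C^{\pi^-p}=-\frac{\aem g_{\pi N}^2}{2\pi M}\,\Phi(Q^2).
\end{equation}
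The first relation and the $O(Q^2)$ term of $C^{\pi^0p}$ are Eqs.~(7) and (8) of
Ref.~\cite{Bilo}.

We can now see why the $\pi^+n$ test succeeded. The loop fermion is neutral, and the
contact term required by chiral symmetry makes $\mathcal M_b$ vanish. For the neutron,
the BT sum rule fails even in the charged-pion channel. The mismatch is $\delta_N$ for
the proton and $2\delta_N$ for the neutron, where, for $g_{\pi N}\simeq12.9$,
\begin{equation}
\delta_N=\frac{\aem g_{\pi N}^2}{48\pi^2M^3}\simeq0.24\times10^{-4}\ \mathrm{fm}^3 .
\end{equation}

All four terms of Eq.~\eqref{Aall} can be tested against the magnetic
polarizabilities. The non-pole part of $T_2$ at $\nu=0$ is
$4\pi Q^2(\alpha_{E1}+\beta_{M1})+O(Q^4)$, so that of $A$ equals $-4\pi\beta_{M1}$ at
$\nu=Q^2=0$. In $A_\mathrm{red}$, removing the pole replaces $1/[(Q^2-2M\nu)\Delta]$ by
$-wy/\Delta^2$ at this point, and likewise for $\Delta_b$. The remaining integrals are
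elementary. In units of $\delta_N$, with $r=m_\pi/M$ and up to $O(r)$, they contribute
to $\beta_{M1}$ as follows:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
 & $f\!f$ & $bb$ & $fb$ & reducible\\ \hline
$\pi^0p$ & $-3$ & $0$ & $0$ & $4$\\
$\pi^+n$ & $0$ & $-\frac{3\pi}{4r}-6\ln r-\frac{15}2$ & $0$ & $\frac\pi r+24\ln r+38$\\
$\pi^-p$ & $-6$ & $-\frac{3\pi}{4r}-6\ln r-\frac{15}2$ & $\frac\pi r+12\ln r+16$ & $0$
\end{tabular}
\end{center}
The sums,
\begin{equation}
\frac{\beta_{M1}^p}{\delta_N}=\frac{\pi}{4r}+18\ln r+\frac{63}{2},\qquad
\frac{\beta_{M1}^n}{\delta_N}=\frac{\pi}{4r}+6\ln r+\frac52,
\end{equation}
reproduce the results of Bernard, Kaiser and Mei{\ss}ner \cite{BKM}.

\section{Corrected sum rule for the subtraction function}
\label{sec:sub}

Following Ref.~\cite{Bilo}, we relate the non-Born amplitudes by
$\overline T_1(iQ,Q^2)=-\overline T_L(iQ,Q^2)$, where
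$\overline T_L=\TL+\pi\aem Q^2F_2^2/M^3$. For $\TL$ we use Eq.~\eqref{SC} and
Eq.~\eqref{DR} at $\Lambda=Q$. For $\overline T_1$ we use the analog of Eq.~\eqref{DR}
with the transverse cross section $\sigma_T$. The result is
\begin{equation}
\label{sub}
\overline T_1(0,Q^2)=-\frac{\pi\aem Q^2}{M^3}F_2^2
+\frac2\pi\,\mathrm{f.p.}\!\int_{\nu_0}^\infty\dd\nu\,
\frac{Q^2\sigma_T-\nu^2\sigma_L}{\nu^2+Q^2}
+\Phi(Q^2)\,S_\infty .
\end{equation}
The last term is absent in Ref.~\cite{Bilo}. For a charged boson it is replaced by
$-C(Q^2)$ from Eq.~\eqref{C}.

For a lepton of mass $m_\ell$ with wave function $\phi_n$ at the origin, the
subtraction function shifts the $nS$ level by \cite{HMP}
\begin{equation}
\Delta E_{nS}=\frac{2\aem m_\ell}{\pi}\,\phi_n^2\int_0^\infty\frac{\dd Q}{Q^3}\,
\frac{v_\ell+2}{(1+v_\ell)^2}\,\overline T_1(0,Q^2),\qquad
v_\ell=\sqrt{1+4m_\ell^2/Q^2}.
\end{equation}
The new term equals
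$4\pi\delta\,Q^2\int_0^1\dd y\,6y\bar y\,\Lambda_y^2/(\Lambda_y^2+Q^2)$, with
$\Lambda_y^2=m^2/y\bar y$. For $m_\ell\ll m$,
\begin{equation}
\int_0^\infty\frac{\dd Q}{Q}\,\frac{v_\ell+2}{(1+v_\ell)^2}\,
\frac{\Lambda_y^2}{\Lambda_y^2+Q^2}\simeq
\frac38\ln\frac{\Lambda_y^2}{m_\ell^2}+\frac3{16}.
\end{equation}
Using $\int_0^1\dd y\,6y\bar y\ln(y\bar y)=-5/3$, its contribution is
\begin{equation}
\Delta E_{nS}^{(C)}\simeq6\aem m_\ell\,\phi_n^2\,\delta\,
\Big(\ln\frac{m}{m_\ell}+\frac{13}{12}\Big).
\end{equation}
For $\delta=\delta_N$ this is $0.6\ \mu$eV in the $2S$ level of muonic hydrogen. The full
subtraction contribution is estimated at $4.2(1.0)\ \mu$eV \cite{BM}. The new term is
contained in a direct loop calculation such as Ref.~\cite{ALP}, but an evaluation
with the uncorrected sum rule misses it.

\section{Validation with Regge behavior}
\label{sec:regge}

We next couple the charged fermion to an operator from a neutral sector with
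arbitrary self-interactions. At second order in this coupling, one sets $m=M$,
$e_f=1$, $e_b=0$ and replaces $g^2$ by $\int\dd\mu^2\rho(\mu^2)$. The spectral function
$\rho\ge0$ is taken to vanish below some $\mu_0^2>0$ and to have the form
\begin{equation}
\rho(\mu^2)=\sum_j\rho_j\,(\mu^2)^{a_j-1}+\hat\rho(\mu^2),\qquad0<a_j<1,
\end{equation}
with a finite sum and $\hat\rho$ integrable on $(0,\infty)$. The idea of generating
Regge behavior by such a superposition comes from the covariant parton model
\cite{LPS,BCG}. Gauge invariance and Eq.~\eqref{DR} hold for each $\mu$, and hence
for the superposition.

The only term that needs care at large $\mu$ is the part $-c_1\mu^2$ of $\lambda$ in
Eq.~\eqref{Aff}. With $\zeta=\mu^2/(\mu^2-2M\nu y)$ we have
$\mu^2=\zeta\,(\partial_w\Delta+2\bar wM^2)$. An integration by parts in $w$ gives the
exact identity
\begin{equation}
\label{ibp}
A_{f\!f}=4c_1\int_0^1\dd y\,\frac{y\bar y^2(\zeta-1)}{M^2+y\bar yQ^2}
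+4\int_\triangle y\bar y\left[\frac{c_1(1-\zeta)}{\Delta}
+\frac{2M^2u\,(c_1\bar w\zeta-c_1-c_0)}{\Delta^2}\right].
\end{equation}

For imaginary $\nu$, both $|\zeta|$ and $|1-\zeta|$ are at most one. The second integral
in Eq.~\eqref{ibp} is then bounded by a $\mu$-independent multiple of
\begin{equation}
\label{J}
J(\mu)=\int_0^1\frac{\dd w}{\bar w^2M^2+w\mu^2}=O\big(\mu^{-2}\ln\mu^2\big).
\end{equation}
At large $\Lambda$ the same is true of $A_\mathrm{red}$ and, by the Appendix, of $T_2$
and the elastic pole. Since $\int\dd\mu^2\rho J<\infty$, all these terms still vanish as
$\Lambda\to\infty$ after the integration over $\mu^2$.

In the first integral of Eq.~\eqref{ibp}, each power in $\rho$ gives a pure Regge term,
\begin{equation}
\int_0^\infty\dd\mu^2\,(\mu^2)^{a-1}(\zeta-1)=-\frac{\pi}{\sin\pi a}\,(-2M\nu y)^a .
\end{equation}
In the $\hat\rho$ term we may let $\zeta\to0$ by dominated convergence. The amplitude
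thus has the expansion assumed below Eq.~\eqref{DR}, with
\begin{equation}
\label{Cregge}
C(Q^2)=-\frac{\aem c_1}{2\pi M}\,\Phi(Q^2)\int_0^\infty\dd\mu^2\,\hat\rho(\mu^2).
\end{equation}
As before, the expansion is uniform near $Q^2=0$.

At $\nu=0$ we have $\zeta=1$, and only the $1/\Delta^2$ term of Eq.~\eqref{ibp} remains.
Using $y\bar yQ^2\le\Delta$ and the Appendix, we see that $Q^2A$, $T_2$ and the elastic
pole are bounded by a multiple of $J(\mu)$, uniformly at large $Q^2$. Each tends to
zero at fixed $\mu$, so $\TL(0,Q^2)\to0$. Equations~\eqref{mainQ} and \eqref{main}
follow as in Sec.~\ref{sec:QED}, now with finite parts.

Reggeon dominance \cite{GHLR,GLR}, by contrast, holds here only if
$\int\dd\mu^2\hat\rho=0$. It fails already for a single power above threshold,
$\rho=\rho_1(\mu^2)^{a-1}\theta(\mu^2-\mu_0^2)$, where this integral is
$-\rho_1\mu_0^{2a}/a$. It therefore does not follow from causality, gauge invariance,
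Regge-behaved cross sections and a vanishing Schwinger term. When it does hold,
$S_\infty=0$ and Eq.~\eqref{main} reduces to the Regge-subtracted sum rule.

\section{Validation in photon-gluon fusion}
\label{sec:pgf}

In the na\"ive parton model, tested in Ref.~\cite{Bilo}, one has $S_\infty=0$. The new
term first appears at order $\alpha_s$. Consider the pair production of a quark with
mass $m$ and charge $e_q$ off the gluon distribution $f_g$ of a nucleon. At leading
order and leading twist, with a fixed factorization scale and no target-mass
corrections, one has \cite{Witten,GR}
\begin{equation}
F_L=\frac{2\alpha_se_q^2}{\pi}\,x\int_x^1\frac{\dd\xi}{\xi}f_g(\xi)\,H(x/\xi),\qquad
H(z)=z(1-z)\,v-\frac{2m^2z^2}{Q^2}\ln\frac{1+v}{1-v},
\end{equation}
where $v^2=1-4m^2z/[Q^2(1-z)]$, and $H=0$ for $v^2<0$.

With $[X]_+=\max(X,0)$, the coefficient function can be written as
\begin{equation}
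\frac{H(z)}{z}=\int_0^1\dd y\left[1-z-\frac{z\,m^2}{y\bar y\,Q^2}\right]_+ ,
\end{equation}
because the bracket is positive precisely for $|2y-1|<v$. Integrating over $z$ first
gives $\int_0^1\dd z\,H(z)/z=\Phi(Q^2)/2$. Equation~\eqref{FL} then yields
\begin{equation}
\label{Sg}
S(Q^2)=\frac{4\aem\alpha_se_q^2}{M}\,\Phi(Q^2)\;
\mathrm{f.p.}\!\int_0^1\frac{\dd\xi}{\xi}\,f_g(\xi).
\end{equation}
Here $f_g$ may contain terms $\xi^{-a}$ with $0<a<2$, which includes the Pomeron.
Extended to all $\xi>0$, they give pure powers of $\Lambda$ in Eq.~\eqref{DR}. The finite
part is the integral of the remainder, which we assume to converge absolutely.

The function $\Phi$ has thus reappeared from the cross section alone, and
$S(Q^2)-\Phi(Q^2)S_\infty=0$ for all $Q^2$. The amplitude at $\nu=0$ vanishes too. To
see this, note that $T_L=Q^2A$ up to target-mass corrections. The polarization-averaged
quark box depends on the gluon momentum $k=\xi p$ only through $k^2$, $k\cdot n$ and
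$k\cdot q$, all of which are zero at $\nu=0$. It therefore equals its value at $k=0$,
which vanishes for a massive quark by the Ward identity.

Equation~\eqref{mainQ} hence holds for every such gluon distribution. The
uncorrected sum rule gives a positive or infinite answer instead of zero. Its
Regge-subtracted version is correct only if the moment in Eq.~\eqref{Sg} happens
to vanish.

\section{Conclusion}

At one loop, the constant that spoils the BT sum rule is the change of the vacuum
polarization caused by the target. For a charged fermion its $Q^2$ dependence is
universal, and its size is measured by deep-inelastic longitudinal scattering. The
corrected sum rules, Eqs.~\eqref{main} and \eqref{sub}, pass the QED and $\pi^0p$ tests
that the original ones fail. They remain valid in two settings with Regge behavior,
where Reggeon dominance in general does not.

Our proofs are of second order in the coupling of the charged particles. We have not
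shown that the shape $\Phi(Q^2)$ survives at higher orders, and we do not know what
replaces it for confined light quarks. A fully data-driven subtraction function for
the proton requires that function, in addition to precise data on $\sigma_L$.

\appendix*
\section{Bounds on $T_2$ and the elastic pole}

A null vector with $n\cdot q=0$ and $n\cdot p=1$ projects out $T_2/M^2$. The tree graph
gives only the elastic pole, which vanishes in both limits. For the loops we again
use Eqs.~\eqref{N} and \eqref{ids}. The terms that produced $\Phi$ and $\Phi_b$ now
vanish, since their shifted momentum is proportional to $q$. In the normalization of
Eq.~\eqref{Aall}, the $f\!f$ and $bb$ graphs give
\begin{equation}
\label{T2irr}
4\int_\triangle\Big(\frac{c_1w\bar w}{\Delta}+\frac{\lambda uw^2}{\Delta^2}\Big),\qquad
4\int_\triangle w^2\Big(\frac1{\Delta_b}+\frac{\lambda u}{\Delta_b^2}\Big).
\end{equation}
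The $fb$ graph has the numerator $2\,n\cdot(p-k)\,[n\cdot k\,(N+N')+d_f+d_f'-Q^2]$. It
reduces to the same triangles and box as before, with $\nu$-independent numerators.
All these terms vanish for $\nu=i\Lambda\to i\infty$ by dominated convergence. The
$f\!f$ term, the only one present for $e_b=0$, also vanishes for $\nu=0$, $Q^2\to\infty$.

In the reducible graphs, each trace is $(n\cdot p)^2$ times a polynomial of mass
dimension two. Put $\eta=Q^2-2M\nu$. After on-shell renormalization, the vertex and
self-energy graphs therefore have the forms
\begin{equation}
\label{T2red}
\frac1\eta\int_\triangle\Big(\frac{R_1}{\Delta}+\frac{R_2}{\Delta_0}
+R_0\ln\frac{\Delta}{\Delta_0}\Big),\qquad
\int_0^1\dd w\,\Big(\frac{R_3}{\eta^2}\ln\frac{\Delta_0+w\bar w\eta}{\Delta_0}
+\frac{R_4}{\eta\,\Delta_0}\Big).
\end{equation}
For a photon on the boson, $m$ and $\mu$ are interchanged in $\Delta$ and $\Delta_0$.
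Here $R_0$ is a number. The other $R_i$ are linear in $M^2$, $Mm$, $m^2$, $M\nu$ and
$Q^2$, polynomial in the Feynman parameters, and independent of $\mu$.

For imaginary $\nu$ and $Q^2\ge0$, each of $Q^2$, $2M|\nu|$ and $|\Delta-\Delta_0|$ is at
most $|\eta|$. Also, $|\ln(1+X)|\le|X|$ for $\mathrm{Re}\,X\ge0$. For $|\eta|\ge M^2$,
every integrand in Eq.~\eqref{T2red}, prefactor included, is thus bounded by
$\mathrm{const}/\Delta_0$. It tends to zero almost everywhere when $\Lambda\to\infty$ or
$Q^2\to\infty$. Hence $T_2\to0$ in both limits used in the text. For complex
$|Q^2|\le\Delta_{\min}$ one has $\mathrm{Re}\,\Delta\ge\frac34\Delta_0$, and the bounds
persist with different constants.

The loop correction to $G_E$ is the vertex graph at $\eta=0$. It has the form of the
first integral in Eq.~\eqref{T2red}, without the prefactor and with
$\Delta=\Delta_0+uyQ^2$. Divided by $Q^2\ge M^2$, it obeys the same bound and tends to
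zero as $Q^2\to\infty$. So does the pole term of Eq.~\eqref{LET} at $\nu=0$. At fixed
$Q^2$ that term is $O(\Lambda^{-2})$.

Finally, for $m=M$ and $\mu\ge\mu_0$, we have $w\mu^2\le\Delta_0$, and $\Delta_{\min}$ can
be chosen independent of $\mu$. The $f\!f$ integrand in Eq.~\eqref{T2irr} is then also
bounded by $\mathrm{const}/\Delta_0$. This gives the bounds by $J(\mu)$ used in
Sec.~\ref{sec:regge}.

\begin{thebibliography}{99}
\bibitem{BT} J.~Bernab\'eu and R.~Tarrach, Phys.\ Lett.\ B \textbf{55}, 183 (1975).
\bibitem{Sucher} J.~Sucher, Phys.\ Rev.\ D \textbf{6}, 1798 (1972).
\bibitem{Baldin} A.~M.~Baldin, Nucl.\ Phys.\ \textbf{18}, 310 (1960).
\bibitem{LT} E.~Llanta and R.~Tarrach, Phys.\ Lett.\ B \textbf{78}, 586 (1978).
\bibitem{Thesis} I.~Ciobotaru-Hriscu, \emph{Interplay Between Low-Energy and
High-Energy Behavior in Dispersive Sum Rules for Compton and Light-by-Light
Scattering}, MSc thesis, University of Mainz.
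\bibitem{Lvov} A.~I.~L'vov, Nucl.\ Phys.\ A \textbf{638}, 756 (1998),
arXiv:nucl-th/9804033.
\bibitem{Bilo} V.~Biloshytskyi, I.~Ciobotaru-Hriscu, F.~Hagelstein, V.~Lensky and
V.~Pascalutsa, arXiv:2305.08814.
\bibitem{GHLR} J.~Gasser, M.~Hoferichter, H.~Leutwyler and A.~Rusetsky,
Eur.\ Phys.\ J.\ C \textbf{75}, 375 (2015), arXiv:1506.06747.
\bibitem{GLR} J.~Gasser, H.~Leutwyler and A.~Rusetsky,
Eur.\ Phys.\ J.\ C \textbf{80}, 1121 (2020), arXiv:2008.05806.
\bibitem{Cao} X.-H.~Cao, L.-Y.~Dai and F.-K.~Guo, arXiv:2609.15154 and
arXiv:2610.34276.
\bibitem{Fu} Y.~Fu \emph{et al.}, arXiv:2411.03141.
\bibitem{BGJ} D.~J.~Broadhurst, J.~F.~Gunion and R.~L.~Jaffe,
Ann.\ Phys.\ (N.Y.) \textbf{81}, 88 (1973), SLAC-PUB-1197.
\bibitem{Bass} S.~D.~Bass, arXiv:hep-ph/0311174, Sec.~4.2.
\bibitem{HMP} F.~Hagelstein, R.~Miskimen and V.~Pascalutsa,
Prog.\ Part.\ Nucl.\ Phys.\ \textbf{88}, 29 (2016), arXiv:1512.03765.
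\bibitem{Weldon} H.~A.~Weldon, Phys.\ Rev.\ D \textbf{26}, 2789 (1982).
\bibitem{AM} G.~Altarelli and G.~Martinelli, Phys.\ Lett.\ B \textbf{76}, 89 (1978).
\bibitem{LP} V.~Lensky and V.~Pascalutsa, Eur.\ Phys.\ J.\ C \textbf{65}, 195 (2010),
arXiv:0907.0451.
\bibitem{BKM} V.~Bernard, N.~Kaiser and U.-G.~Mei{\ss}ner,
Phys.\ Rev.\ Lett.\ \textbf{67}, 1515 (1991); Nucl.\ Phys.\ B \textbf{373}, 346 (1992).
\bibitem{BM} M.~C.~Birse and J.~A.~McGovern, Eur.\ Phys.\ J.\ A \textbf{48}, 120
(2012), arXiv:1206.3030.
\bibitem{ALP} J.~M.~Alarc\'on, V.~Lensky and V.~Pascalutsa,
Eur.\ Phys.\ J.\ C \textbf{74}, 2852 (2014), arXiv:1312.1219.
\bibitem{LPS} P.~V.~Landshoff, J.~C.~Polkinghorne and R.~D.~Short,
Nucl.\ Phys.\ B \textbf{28}, 225 (1971).
\bibitem{BCG} S.~J.~Brodsky, F.~E.~Close and J.~F.~Gunion,
Phys.\ Rev.\ D \textbf{8}, 3678 (1973), SLAC-PUB-1243.
\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ B \textbf{104}, 445 (1976).
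\bibitem{GR} M.~Gl\"uck and E.~Reya, Phys.\ Lett.\ B \textbf{83}, 98 (1979).
\end{thebibliography}

\end{document}
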